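\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}

\newcommand{\zo}{\{0,1\}}
\newcommand{\visit}{\textsc{Visit}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{openq}{Open Question}

\begin{document}

\title{A short proof of the operational characterization of mutual information\\ in algorithmic information theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Romashchenko and Zimand proved that, up to logarithmic terms, the Kolmogorov mutual information of two strings is the length of the longest secret key on which their holders can agree over a public channel. We give a short proof of this theorem that keeps all its parameters. The protocol makes two uses of a hashing lemma proved by one union bound, and needs neither extractors nor compression theorems. The matching upper bound is a direct count of runs, with no information inequalities. It holds for any number of rounds, provided that the protocol always halts or uses polynomially many random bits. We also show that this proviso, which is missing from the original statement, cannot be dropped.
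\end{abstract}

\section{Introduction}

In algorithmic information theory (AIT), the complexity $C(x)$ is the length of a concrete object, a shortest program for $x$. The mutual information $I(x:y)=C(x)+C(y)-C(x,y)$ is introduced only as a combination of such lengths. Romashchenko and Zimand~\cite{RZ} found an object that it measures: a secret key.

Here is a small example. Alice has a string $x$ made of three random $n$-bit blocks. Bob has a copy $y$ in which one block is erased, and Alice does not know which one. The mutual information is about $2n$. Alice announces the bitwise XOR of her three blocks, and Bob restores the missing block. The first two blocks are independent of the announcement, so they form a secret key of $2n$ bits. The theorem of~\cite{RZ} says that the same can be achieved however $x$ and $y$ are related, and that nothing better is possible.

\subsection{Our contributions}

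\textbf{A short proof of the characterization.} We give a new proof of the following result. The formal statements are Theorems~\ref{t:lower} and~\ref{t:upper}.

\begin{theorem}[Main result of~\cite{RZ}, informal statement]
Let Alice hold an $n$-bit string $x$, let Bob hold an $n$-bit string $y$, and let both know $C(x)$, $C(y)$ and $C(x,y)$.
\begin{enumerate}
\item A randomized protocol on a public channel gives them, with high probability, a common secret key of length $I(x:y)-O(\log n)$.
\item They cannot obtain a secret key longer than $I(x:y)+O(\log n)$.
\end{enumerate}
\end{theorem}

Our protocol has the same guarantees as the original one: a single message of about $C(x\mid y)$ bits, logarithmically many random bits, and a key whose randomness deficiency does not depend on $n$. The only nontrivial result we quote is the chain rule, and we use it only to set one parameter of the protocol.

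\medskip
\textbf{The scope of the upper bound.} We prove the second part for all protocols that always halt, however many random bits they use, and for all partial protocols with polynomially many random bits. The number of rounds and the length of the messages are unrestricted. Theorem~4.2 of~\cite{RZ} is worded so as to include also partial protocols with superpolynomially many random bits. We do not prove that case, because the statement is false there (Proposition~\ref{p:counter}). The proof in~\cite{RZ} does not reach it either, since its error term is logarithmic in the complexity of the inputs together with the random bits.

\subsection{Related previous work}

\textbf{Related work.} In Shannon's framework, the link between mutual information and secret keys is due to Ahlswede and Csisz\'ar~\cite{AC} and to Maurer~\cite{Mau}. The AIT protocol in~\cite{RZ} applies twice a compression theorem~\cite{BZ14,Zim17,Bau}, which itself combines extractors with universal hashing. It then applies a strong extractor, whose analysis takes four more lemmas. The same paper contains a short protocol, due to Bauwens, that hashes with a random matrix. That protocol has a longer message, more random bits and a larger deficiency. The upper bound in~\cite{RZ} combines several information inequalities with a new one, proved by a method of ``clones'': conditioning on a transcript does not increase mutual information.

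Later work extended this inequality to coverings by rectangles~\cite{RZb}, dispensed with the known complexities by means of interaction~\cite{Zim20}, and determined the worst-case communication cost~\cite{GR}. In the last of these papers, G\"urp{\i}nar and Romashchenko point out the difficulty caused by many random bits. They handle it, for protocols that always halt, with a version of Newman's sampling theorem.

\medskip
\textbf{Our techniques.} The outline of the protocol, one hash value for the message and another for the key, is classical and is also the outline in~\cite{RZ}. Our hash family is a standard random lossless expander (see~\cite{CRVW}). The argument that the exceptions to a hashing property are few and enumerable, and hence simple, comes from Muchnik~\cite{Muc}; see also~\cite{BFL,MRS}. Related uses of expanders for decoding appear in~\cite{BZ19}, and uses of extractors for producing incompressible strings appear in~\cite{FHPVW}. What shortens the proof is that near-injectivity alone gives both tasks with the final parameters. For decoding, Bob simply takes the first match. For secrecy, the pigeonhole principle already gives deficiency $O(\log(1/\epsilon))$.

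For the upper bound we count the runs of the protocol on all pairs of inputs that are no more complex than the given ones. These are the rectangles of clones from~\cite{RZ}, but we count agreeing runs in them directly. The idea of comparing with independent inputs is that of the converse of Tyagi and Watanabe~\cite{TW} in Shannon's framework. The counterexample uses the game technique surveyed in~\cite{MMSV}.

\medskip
\textbf{Roadmap.} Section~\ref{s:prelim} fixes the definitions and Section~\ref{s:warmup} explains the two ideas informally. The complete proof consists of Section~\ref{s:main} and the lemma proved in Section~\ref{s:tech}. Section~\ref{s:final} contains the counterexample, on which nothing else depends.

\section{Preliminaries}\label{s:prelim}

\subsection{The basics of algorithmic information theory}

We write $C(x\mid w)$ for plain Kolmogorov complexity. The \emph{complexity profile} of $(x,y)$ is $(C(x),C(y),C(x,y))$. Logarithms are binary. We need three textbook facts~\cite{SUV}.

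\begin{enumerate}
\item \emph{Counting.} At most $2^k$ strings satisfy $C(x\mid w)<k$, and they can be enumerated given $w$ and $k$. Also, $C(x)\le |x|+O(1)$.

\item \emph{Enumeration.} Suppose that a fixed algorithm enumerates a set of at most $K$ strings, given a string $w$ and a constant number of integer parameters of absolute value at most $N$. Then every $x$ in this set satisfies
\[
C(x\mid w)\le \log K+O(\log N),\qquad\text{and, if } |w|\le N,\qquad C(x)\le |w|+\log K+O(\log N).
\]
Indeed, $x$ is described by the parameters and its index in the enumeration, together with $w$ in the second case.

\item \emph{Chain rule} (Kolmogorov--Levin). For $n$-bit strings, $C(x,y)=C(y)+C(x\mid y)\pm O(\log n)$.
\end{enumerate}

Throughout, $0<\epsilon\le 1/2$ and
\[
L=\lceil\log(n/\epsilon)\rceil,\qquad \nu=\lceil\log(n+1)\rceil .
\]

\subsection{Protocols for secret key agreement}

We use the model of~\cite{RZ}. A \emph{protocol} is a pair of possibly partial algorithms, one for Alice and one for Bob. On $n$-bit inputs $a$ and $b$, each party has $R$ private random bits, some of which may remain unused. The parties send messages in turn, and at the end each produces an output. Every message and output is computed from the party's input, the party's random bits, and the messages received so far. The number of rounds and $R$ are computable functions of $n$. The \emph{transcript} $t$ is the sequence of all messages. A protocol \emph{always halts} if it terminates for all inputs of equal length and all random bits.

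A protocol \emph{succeeds} on $(a,b)$ with error probability $\epsilon$ and randomness deficiency $\delta$ if, with probability at least $1-\epsilon$, both parties output the same string $z$ and
\[
C(z\mid t)\ge |z|-\delta .
\]
Such a $z$ is a \emph{shared secret key}.

\section{Warm-up: the two ideas}\label{s:warmup}

This section is informal and is not used in the proofs.

\medskip
\textbf{The lower bound.} Bob has about $2^{C(x\mid y)}$ candidates for $x$. A slightly longer hash value, computed with a random member of a small family, identifies almost all of them. The exceptions are few and can be listed from $y$. They are therefore simpler than $x$, so $x$ is not among them. After Alice sends the hash value, the adversary still lacks about $I(x:y)$ bits of $x$, and the parties hash $x$ again to about this length. Compressible values form a small set, and a nearly injective function cannot send many strings into a small set. Once more the exceptions are simpler than $x$.

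\medskip
\textbf{The upper bound.} Suppose that there is no communication and no randomness, so that $z=f(a)=g(b)$. Pretend that we have the complete lists $X$ and $Y$ of strings no more complex than $a$ and $b$, respectively. Fewer than $2^\ell$ values are taken by $f$ on more than a $2^{-\ell}$ fraction of $X$. If $z$ is one of them, then $C(z)\lesssim\ell$. Otherwise $(a,b)$ is among at most $2^{-\ell}|X||Y|$ pairs that agree on a less popular value. This is impossible when $\ell$ is somewhat larger than $I(a:b)$. The actual proof does the same count for each transcript. Since $X$ can only be enumerated, it measures popularity among the elements seen so far.

\section{Main results}\label{s:main}

The next two statements correspond to Theorems~4.1 and~4.2 of~\cite{RZ}.

\begin{theorem}[Lower bound]\label{t:lower}
There is a protocol with the following property. Let $x,y$ be $n$-bit strings. Give $x$ to Alice, $y$ to Bob, and $\epsilon$ and the complexity profile of $(x,y)$ to both. Then with probability at least $1-\epsilon$ they output the same string $z$, and
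\[
|z|\ge I(x:y)-O(\log(n/\epsilon)),\qquad C(z\mid t)\ge |z|-O(\log(1/\epsilon)).
\]
The only message goes from Alice to Bob and has at most $C(x\mid y)+O(\log(n/\epsilon))$ bits. Alice uses $O(\log(n/\epsilon))$ random bits, and Bob uses none.
\end{theorem}

\begin{theorem}[Upper bound]\label{t:upper}
Consider a protocol that always halts or uses polynomially many random bits. Suppose that it succeeds on $n$-bit inputs $(a,b)$ with error probability $\epsilon$ and randomness deficiency $\delta$. Then with probability at least $1-3\epsilon$ the key satisfies
\[
|z|\le I(a:b)+\delta+O(\log(n/\epsilon)).
\]
The hidden constant depends only on the protocol and the universal machine.
\end{theorem}

Appending the complexity profile to $x$ and $y$ changes their mutual information by $O(\log n)$, so the two bounds match.

The protocol is built from the following lemma, proved in Section~\ref{s:tech}. The quantity $|X|-|h(X)|$ in it counts the elements of $X$ lost to collisions.

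\begin{lemma}\label{l:hash}
Given integers $n\ge1$ and $k,d\ge0$, one can compute functions $h_s:\zo^n\to\zo^{k+d+3}$, indexed by seeds $s\in\zo^{d+\nu}$, such that for every $X\subseteq\zo^n$ with $|X|\le 2^k$,
\[
\mathbb{E}_s\big[\,|X|-|h_s(X)|\,\big]\le 2^{k-d}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Put $e=\lceil\log(3/\epsilon)\rceil$. By the chain rule, for a suitable integer constant $c_0$, the number $k=C(x,y)-C(y)+c_0L$ satisfies
\begin{equation}\label{e:k}
C(x\mid y)<k\le C(x\mid y)+2c_0L .
\end{equation}
Let $d=cL$, where $c$ is a large integer constant.

\medskip
\emph{The protocol.} Let $(h_s)$ be the family of Lemma~\ref{l:hash} for $(n,k,d)$. Alice chooses a random seed $s$ and forms the concatenation $w$ of $s$ and $h_s(x)$. It has length $k+2d+\nu+3$, so both parties can compute
\[
m=C(x)-|w|-d=I(x:y)-O(L).
\]
If $m<0$, they output the empty key and we are done. Otherwise, let $(g_r)$ be the family of Lemma~\ref{l:hash} for $(n,m,e)$.
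\begin{itemize}
\item Alice chooses a random seed $r$, sends $wr$, and outputs $z=g_r(x)$.
\item Bob enumerates $S=\{x'\in\zo^n : C(x'\mid y)<k\}$, which contains $x$. He stops at the first $x'$ with $h_s(x')=h_s(x)$ and outputs $g_r(x')$.
\end{itemize}
The key has $m+e+3$ bits, the message has $k+O(L)$ bits, and the seeds have $O(L)$ bits, as required.

It remains to check agreement and secrecy. All integer parameters below are $O(n+d)$, so the overhead in the enumeration fact is $O(L+\log c)$, with a hidden constant independent of $c$. For large $c$, the margin $d=cL$ exceeds this overhead.

\medskip
\emph{Agreement.} Say that a seed $s$ \emph{hides} $x'\in S$ if some string enumerated before $x'$ has the same value under $h_s$. Bob finds $x$ unless $s$ hides it. Each seed hides exactly $|S|-|h_s(S)|$ strings, and on average this is at most $2^{k-d}$. Hence at most $2^{k-d+e}$ strings of $S$ are hidden with probability greater than $2^{-e}$.

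Whether $x'$ is such a string can be decided as soon as it appears in $S$. So these strings can be enumerated given $y$ and $n,k,d,e$, and by~\eqref{e:k} each of them satisfies
\[
C(x'\mid y)\le k-d+e+O(L+\log c)<C(x\mid y).
\]
Thus $x$ is not one of them, and Bob errs with probability at most $2^{-e}$.

\medskip
\emph{Secrecy.} Fix $s$, and with it $w$. Let $t_r$ be the transcript in which Alice sends $wr$, and put
\[
T_r=\{z' : C(z'\mid t_r)<m-e\},\qquad\text{so that}\quad |T_r|\le 2^{m-e}.
\]
Call $x'\in\zo^n$ \emph{weak} if $\Pr_r[\,g_r(x')\in T_r\,]>2\cdot2^{-e}$. There are fewer than $2^m$ weak strings. Indeed, for any set $X\subseteq\zo^n$ of size $2^m$ and any $r$,
\[
\big|\{x'\in X : g_r(x')\in T_r\}\big|\le |T_r|+\big(|X|-|g_r(X)|\big).
\]
On average the right side is at most $2\cdot 2^{m-e}$, so $X$ cannot consist of weak strings only.

The weak strings can be enumerated given $w$ and $n,m,e$, because the sets $T_r$ can. So each of them satisfies
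\[
C(x')\le |w|+m+O(L+\log c)=C(x)-d+O(L+\log c)<C(x).
\]
Thus $x$ is not weak. With probability at least $1-2\cdot2^{-e}$ we therefore have $C(z\mid t)\ge m-e=|z|-2e-3$.

The total probability of failure is at most $3\cdot 2^{-e}\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Put $e=\lceil\log(1/\epsilon)\rceil$ and $\ell=I(a:b)+cL$, where $c$ is a large integer constant. We show that, outside an event of probability at most $2\epsilon$, any common output $z$ satisfies $C(z\mid t)\le\ell+O(L)$. The theorem follows, since $|z|\le C(z\mid t)+\delta$ with probability at least $1-\epsilon$.

\medskip
\emph{Rare states.} Let $X$ and $Y$ be the sets of $n$-bit strings of complexity at most $C(a)$ and at most $C(b)$, respectively. Then $|X||Y|\le 2^{C(a)+C(b)+2}$. A \emph{state} of Alice is an element of $X\times\zo^R$, a state of Bob is an element of $Y\times\zo^R$, and a \emph{run} is a pair of states, one for each party.

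For a transcript $t$, let $U_t$ be the set of states in which Alice, on receiving Bob's messages from $t$, sends her messages from $t$ and produces an output. Define $V_t$ in the same way for Bob. The runs that terminate with transcript $t$ are exactly those in $U_t\times V_t$. These rectangles are therefore disjoint, and
\begin{equation}\label{e:rect}
\sum_t|U_t||V_t|\le |X||Y|\,2^{2R}.
\end{equation}
Given $t$, $n$ and $C(a)$, we can enumerate $U_t$ without repetitions as $u_1,u_2,\dots$, together with the outputs of these states on $t$. Call $u_i$ \emph{rare} if at most $2^{-\ell}i$ of the states $u_1,\dots,u_i$ have the same output as $u_i$. A run with transcript $t$ is \emph{lucky} if the two outputs agree and Alice's state is rare in $U_t$.

\medskip
\emph{Lucky runs are unlikely.} At most $2^{-\ell}|U_t|$ rare states of $U_t$ have any given output, as one sees by applying the definition to the last of them. So each $v\in V_t$ takes part in at most $2^{-\ell}|U_t|$ lucky runs with transcript $t$. By~\eqref{e:rect}, there are at most $2^{-\ell}|X||Y|2^{2R}$ lucky runs in all.

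Hence at most $2^{e-\ell}|X||Y|$ pairs in $X\times Y$ give a lucky run with probability greater than $2^{-e}$. These pairs can be enumerated given $n,e,\ell,C(a),C(b)$. For large $c$, each of them has complexity at most
\[
C(a)+C(b)-\ell+O(L+\log c)=C(a,b)-cL+O(L+\log c)<C(a,b).
\]
Thus $(a,b)$ is not one of them, and the run on $(a,b)$ is lucky with probability at most $\epsilon$.

\medskip
\emph{The other runs have simple keys.} Consider a run on $(a,b)$ that has transcript $t$ and common output $z$ and is not lucky. Let Alice's state be $u_i$, and let $j=\lfloor\log i\rfloor$. Since $u_i$ is not rare, $z$ is the output of more than $2^{j-\ell}$ states $u_{i'}$ with $i'<2^{j+1}$. At most $2^{\ell+1}$ strings have this property, and they can be enumerated given $t$, $j$ and $n,\ell,C(a)$. So $C(z\mid t)\le\ell+O(L)$, provided that $j$ can be specified with $O(L)$ bits given $t$.

If $R$ is polynomial in $n$, this is immediate from $j\le n+R$.

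Suppose instead that the protocol always halts. Define $W_t\supseteq U_t$ like $U_t$, but with $\zo^n$ in place of $X$. For every transcript $t$ that occurs, we can compute $|W_t|$ by simulating all runs on $n$-bit inputs. Let $V_t^b$ consist of the states in $V_t$ with input $b$. As in~\eqref{e:rect}, $\sum_t|W_t||V_t^b|\le 2^{n+2R}$. So the number of runs on $(a,b)$ with $i\le 2^{-n-e}|W_t|$ is at most
\[
\sum_t 2^{-n-e}|W_t||V_t^b|\le 2^{2R-e},
\]
and these runs have probability at most $\epsilon$. In all other runs, $\lfloor\log|W_t|\rfloor-j$ lies between $0$ and $n+e$, and this difference specifies $j$.
\end{proof}

\section{Proof of the hashing lemma}\label{s:tech}

\begin{proof}[Proof of Lemma~\ref{l:hash}]
Choose all values $h_s(x)$ independently and uniformly. Fix $X$, and reveal the values $h_s(x)$ with $x\in X$ one at a time. This takes at most $N=2^{k+d+\nu}$ steps. Call a step a \emph{repetition} if its value has already appeared with the same seed. Whatever happened earlier, a step is a repetition with probability at most $2^{-d-3}$.

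The number of repetitions is $\sum_s(|X|-|h_s(X)|)$. If $X$ violates the lemma, this number exceeds $M=2^{k+\nu}$, which happens with probability at most
\[
\binom NM 2^{-(d+3)M}\le\Big(\frac{3N}{M}\cdot 2^{-d-3}\Big)^M=\Big(\frac38\Big)^M<2^{-M}.
\]
There are at most $(2^n+1)^{2^k}\le 2^M$ sets $X$, so some family works for all of them. The property is decidable, and exhaustive search finds the first such family.
\end{proof}

\section{Final comments}\label{s:final}

\subsection{Partial protocols with many random bits}

The hypothesis of Theorem~\ref{t:upper} was used only to specify $j$. We now show that it cannot be removed.

\begin{proposition}\label{p:counter}
There is a partial protocol with $n$ rounds and $2^{O(n)}$ random bits that has the following property. For every large $n$ there are $n$-bit inputs $a,b$ with $I(a:b)\le0.42n$ on which it succeeds with error probability $3/n$, randomness deficiency $O(\log n)$, and a key of length at least $n/2$.
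\end{proposition}

\begin{proof}
Let $\ell=\lceil n/2\rceil$. Keys will have $\ell+\nu$ bits, and each of the $2n$ messages will have $2\nu3^n$ bits. We enumerate in parallel the sets
\[
Z_t=\{z\in\zo^{\ell+\nu}: C(z\mid t)<\ell\},\qquad G=\{(a,b)\in\zo^n\times\zo^n: C(a,b)<n\log3-2\}.
\]
Note that $|G|<3^n/2$. A \emph{box} is a set of transcripts obtained by prescribing a prefix for each message. Let $\Phi(Q)$ be the average, over $t$ in the box $Q$, of the number of elements of $Z_t$ enumerated so far. It never decreases with time and never exceeds $2^\ell$.

\medskip
\emph{A recursive procedure.} Take the ternary tree of depth $n$ in which the edges leaving each node are labelled $00$, $11$ and $01$. A leaf is a pair $(a,b)$, the $i$-th label on its path being $a_ib_i$. The procedure $\visit(\sigma,Q)$ takes a node and a box, and returns a box.
\begin{itemize}
\item Let $\sigma$ be a leaf. By averaging, some key $z_\sigma$ has so far appeared in $Z_t$ for at most a $1/n$ fraction of $t\in Q$. Choose one. Wait until $\sigma$ appears in $G$ or $\Phi(Q)$ has grown by $1/n$, and return $Q$.

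\item Let $\sigma$ have depth $i-1<n$. Let $\alpha$ and $\beta$ be the prefixes that $Q$ prescribes for Alice's and Bob's $i$-th messages. Split $Q$ into halves $Q_0,Q_1$ by extending $\beta$ to $\beta0$ and to $\beta1$. Compute $Q'=\visit(\sigma00,Q_0)$. By averaging, choose $p_\sigma\in\zo^{2\nu}$ such that extending $\alpha$ to $\alpha p_\sigma$ in $Q'$ gives a box $Q''$ with $\Phi(Q'')\ge\Phi(Q')$. Compute $\visit(\sigma11,Q'')$ and $\visit(\sigma01,Q_1)$, and return the result with the larger $\Phi$.
\end{itemize}
We start at the root with empty prefixes. The prefixes for round $i$ are extended only at depth $i-1$, by at most $2\nu$ bits per node, so they fit in the messages.

Let $N_\sigma$ be the number of leaves below $\sigma$ that are not in $G$. If a call at a node $\sigma$ of height $h$ returns, then the returned box has $\Phi$ at least $N_\sigma/(n2^h)$ above the initial value of $\Phi(Q)$. This is clear at a leaf. At an inner node, the gains at $\sigma00$ and $\sigma11$ add up, starting from $\Phi(Q_0)$, and the gain at $\sigma01$ starts from $\Phi(Q_1)$. The larger result is at least the average of the two, and $\Phi(Q_0)+\Phi(Q_1)=2\Phi(Q)$.

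A return from the root would thus give $\Phi\ge(3/2)^n/(2n)>2^\ell$ for large $n$, which is impossible. So the procedure waits forever at some leaf $(a,b)$, with some box $Q^*$ and key $z$. Since $(a,b)\notin G$, we have $I(a:b)\le(2-\log3)n+O(1)\le0.42n$. Since $\Phi(Q^*)$ never grows by $1/n$, we have $C(z\mid t)\ge\ell$ for all but a $2/n$ fraction of $t\in Q^*$.

\medskip
\emph{The protocol.} Each party walks down the tree, simulating the procedure for as long as needed. In round $i$, at the node $\sigma$, they obtain $\alpha$ and $\beta$ from the call at $\sigma$.
\begin{itemize}
\item Alice sends a random extension of $\alpha$ if $a_i=0$, and of $\alpha p_\sigma$ if $a_i=1$.
\item If $b_i=0$, Bob takes the edge $00$. If $b_i=1$, he takes $11$ when Alice's message begins with $\alpha p_\sigma$, and $01$ otherwise. He sends a random extension of $\beta1$ if he took $01$, and of $\beta0$ otherwise.
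\item Alice infers the edge from $a_i$ and the bit following $\beta$.
\end{itemize}
On reaching a leaf $\sigma$, they output $z_\sigma$.

Run this protocol on the pair $(a,b)$ found above. Along the correct path, $p_\sigma$ is needed only at edges $11$ and $01$, and there the procedure has chosen it, so all simulations end. If the correct edges were always taken, the transcript would be uniform on $Q^*$. The real run differs from this one only if, at an edge $01$, Alice's message happens to begin with $\alpha p_\sigma$. This has probability at most $n2^{-2\nu}\le1/n$. Hence, with probability at least $1-3/n$, both parties output $z$ and $C(z\mid t)\ge|z|-\nu$.
\end{proof}

\begin{remark}
Apply the construction to the first $k$ bits of $n$-bit inputs padded with zeros, where $k\le n$ is computable from $n$ and $k/\log n\to\infty$. It uses $2^{O(k)}$ random bits, and the key exceeds the mutual information by $\Omega(k)$. So for partial protocols the polynomial bound in Theorem~\ref{t:upper} cannot be relaxed to any computable bound of the form $n^{\omega(1)}$.
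\end{remark}

\subsection{An open problem}

\begin{openq}
The protocol in Proposition~\ref{p:counter} has a growing number of rounds. Does the conclusion of Theorem~\ref{t:upper} hold for all partial protocols with a constant number of rounds?
\end{openq}

\end{document}
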